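\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the classification of wide empty $4$-simplices]{A short proof of the classification of empty $4$-simplices of width larger than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 52B20; Secondary 11H06.}
\keywords{Empty simplex, lattice width, hollow convex body, lattice projection, volume bound.}

\begin{abstract}
A lattice simplex is \emph{empty} if its vertices are its only lattice points. Haase and Ziegler (2000) searched the empty $4$-simplices of determinant up to $1000$, found $179$ of width larger than two, and conjectured that there are no others. Iglesias-Vali\~no and Santos (2019) confirmed this by bounding the determinant by $5058$ and extending the search past that value, at a cost of about $10\,000$ hours of computation.

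We give a short proof that the determinant is at most $1000$, so that the original search already suffices. We project the simplex along a shortest lattice vector. If the image is small, a divisibility argument on a single fiber bounds the determinant. Otherwise, a second projection produces a hollow planar body whose width or area is too large.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice polytope} is a polytope with vertices in $\Z^d$, and an \emph{empty simplex} is a lattice simplex whose only lattice points are its vertices. More generally, a convex body is \emph{hollow} if its interior misses $\Z^d$. We consider these objects up to \emph{unimodular equivalence}, that is, up to affine automorphisms of $\Z^d$. Two invariants of a convex body $K\subset\R^d$ will concern us. Its \emph{width} is the minimum length of $f(K)$ over all non-zero integer linear functionals $f$. Its \emph{normalized volume} is $\Vol(K):=d!\vol(K)$, where $\vol$ is the Euclidean volume. The normalized volume of a lattice polytope is an integer, and for a lattice simplex it is also called the \emph{determinant}.

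Empty triangles have determinant one, and White~\cite{White} showed that empty tetrahedra have width one. In dimension four, where the study of empty simplices was begun by Mori, Morrison and Morrison~\cite{MMM} in connection with terminal quotient singularities, infinitely many have width two~\cite{HZ}. A computer search showed larger widths to be rare:

\begin{theorem}[Haase and Ziegler~\cite{HZ}; see also \cite{Perriello}]
\label{thm:HZ}
There are exactly $179$ empty $4$-simplices of width larger than two and determinant at most $1000$. One has width four and determinant $101$. The rest have width three and determinants ranging from $41$ to $179$.
\end{theorem}

Haase and Ziegler conjectured that the restriction on the determinant is superfluous. Blanco, Haase, Hofmann and Santos~\cite{BHHS} proved that at most finitely many simplices could be missing, and Iglesias-Vali\~no and Santos settled the conjecture:

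\begin{theorem}[Iglesias-Vali\~no and Santos~\cite{IS19}]
\label{thm:main}
There are exactly $179$ empty $4$-simplices of width larger than two. One has width four and determinant $101$. The other $178$ have width three and determinants ranging from $41$ to $179$.
\end{theorem}

The proof in~\cite{IS19} bounds the determinant by $5058$ and then enumerates all empty $4$-simplices up to determinant $7600$, which took about $10\,000$ CPU hours. The later classification of all empty $4$-simplices~\cite{IS21} builds on that bound and that enumeration. Here we derive Theorem~\ref{thm:main} directly from Theorem~\ref{thm:HZ}, by proving:

\begin{theorem}
\label{thm:bound}
Every empty $4$-simplex of width at least three has determinant at most $1000$.
\end{theorem}

As in~\cite{IS19}, we project the simplex $P$ along a lattice vector that is shortest with respect to $P-P$, and obtain a lattice $3$-polytope $Q$. We then distinguish two cases according to the largest normalized volume $B$ of a tetrahedron spanned by vertices of $Q$.

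\begin{itemize}
\item If $B\le 32$, we look at one fiber of the projection that is trapped between two consecutive lattice points. Its length shows that $\Vol(P)<(B-1)^2$ (Proposition~\ref{prop:small}).

\item If $B\ge 33$, Minkowski's theorem provides a short lattice vector for that tetrahedron, and we project a second time. For $\Vol(P)>1000$ this yields a hollow planar body that violates the inequalities of Hurkens~\cite{Hurkens} or of Averkov and Wagner~\cite{AW} (Section~\ref{sec:large}).
\end{itemize}

The first projection, and the use of Minkowski's and Hurkens's theorems to control it, come from~\cite{IS19}, which in turn develops~\cite[Proposition~11]{AKW}. What we add is the divisibility argument of the first case and the area estimates of the second. Besides making the extended enumeration unnecessary, they replace several parts of the proof of the bound $5058$: the volume bounds for hollow $3$-bodies via successive and covering minima, the estimate for the difference body of five points, the theorem of~\cite{AKN} on simplices with one interior lattice point, and the case study of the position of interior points in $Q$.

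The proof involves no new computer search. It does keep two published computer-assisted results that precede~\cite{IS19}. One is Theorem~\ref{thm:HZ}, which supplies the list. The other, used also in~\cite{IS19}, is the description of the hollow lattice $3$-polytopes of width at least three (Theorem~\ref{thm:five}).

\section{Projections of hollow convex bodies}
\label{sec:projections}

In this section we associate to a hollow body and a short lattice vector a hollow body of one dimension less, and we bound the size of the latter from below.

\subsection{Review of tools from convex geometry}

A convex body $K\subset\R^d$ defines a norm
\[
\|v\|_K:=\min\{t\ge 0 : v\in t(K-K)\}.
\]
A \emph{shortest vector} for $K$ is a non-zero lattice vector of minimum norm; it is necessarily primitive. A $d$-simplex $S$ has $\vol(S-S)=\binom{2d}{d}\vol(S)$~\cite{RS}. Hence, by Minkowski's first theorem (see, e.g.,~\cite{Gruber}), a shortest vector $v$ for $S$ satisfies
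\begin{equation}
\label{eq:minkowski}
\Vol(S)\,\|v\|_S^d\ \le\ \frac{2^d\,d!}{\binom{2d}{d}}=
\begin{cases}
12/5 & \text{if } d=3,\\
192/35 & \text{if } d=4.
\end{cases}
\end{equation}

For a primitive $v\in\Z^d$, let $\pi_v:\R^d\to\R^{d-1}$ be a linear map with kernel $\R v$ and $\pi_v(\Z^d)=\Z^{d-1}$. Integer functionals lift along $\pi_v$, so the width of $\pi_v(K)$ is at least that of $K$. The \emph{fiber} of a point $y\in\pi_v(K)$ is the segment $K\cap\pi_v^{-1}(y)$. We measure its length taking $v$ as the unit, so that the longest fiber has length $1/\|v\|_K$.

We need the following facts about hollow bodies in dimensions two and three. Let
\[
g(w):=\frac{w^2}{w-1},\qquad w>1.
\]
This function decreases on $(1,2]$ and has its minimum at $g(2)=4$.

\begin{theorem}[Hurkens~\cite{Hurkens}, Averkov and Wagner~{\cite[Theorem~2.2]{AW}}]
\label{thm:plane}
If a hollow convex body $K\subset\R^2$ has width at least $w>1$, then
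\[
w\le 1+2/\sqrt3<2.16\qquad\text{and}\qquad \Vol(K)\le g(w).
\]
\end{theorem}

The area bound is stated in~\cite{AW} in terms of the exact width $w_0$. For $w_0\le2$ it reads $\Vol(K)\le g(w_0)$. For $w_0>2$ it reads $\Vol(K)\le 6w_0^2/(3w_0+1-z)$ with $z=(1+6w_0-3w_0^2)^{1/2}$, and this is at most $4$ because $2(3w_0+1-z)-3w_0^2=(1-z)^2$. In both cases $\Vol(K)\le g(w)$ follows.

\begin{theorem}[\cite{AWW,AKW} and {\cite[Section~5]{BHHS}}]
\label{thm:five}
There are five hollow lattice $3$-polytopes of width at least three: three tetrahedra, a pyramid over a quadrilateral, and a polytope with six vertices. Each of their facets has a lattice point in its relative interior.
\end{theorem}

\subsection{The general case}

For a convex body $K$ and a primitive vector $v$, let
\[
K_v:=\pi_v\bigl(K\cap(K+v)\bigr)
\]
be the set of points whose fiber has length at least one. The next lemma is a form of the projection argument of Kannan and Lov\'asz~\cite{KL}; compare also~\cite[Section~3]{IS19}.

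\begin{lemma}
\label{lemma:shrink}
Let $K\subset\R^d$ be a hollow convex body and let $v$ be primitive, with $\|v\|_K\le\ell<1$. Then $K_v$ is a hollow convex body and contains a translate of $(1-\ell)\pi_v(K)$.
\end{lemma}

\begin{proof}
The body $\ell K$ contains two points $p$ and $p+v$. Since $(1-\ell)K+\ell K=K$, the set $(1-\ell)K+p+v$ lies in both $K$ and $K+v$. This gives the containment.

Each interior point of $K_v$ is the image of an interior point $x$ of $K\cap(K+v)$. The segment $[x-v,x]$ then lies in the interior of $K$. If $\pi_v(x)$ were a lattice point, this segment would contain a lattice point too.
\end{proof}

In a small range of cases we need a finer estimate for the area of $K_v$. We obtain it by the classical device of comparing with a cone. (A related slicing estimate is used in~\cite{IS21} for simplices of width two.)

\begin{lemma}
\label{lemma:area}
Let $K\subset\R^3$ be a convex body with $\Vol(K)=V$ and let $v$ be primitive. If $\|v\|_K\le\ell<1$ and $\Vol(\pi_v(K))\ge A>0$, then
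\[
\Vol(K_v)\ \ge\ \min\bigl\{A(1-A/V)^2,\ \ell V(1-\ell)^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $L=1/\|v\|_K>1$. For $t\in[0,L]$, the points with fiber of length at least $t$ form the set $\pi_v(K\cap(K+tv))$. Let $\varphi(t)$ be the square root of its normalized area. Then $\varphi$ is non-increasing, it is concave by the Brunn--Minkowski inequality, and $V=3\int_0^L\varphi(t)^2\,dt$.

By concavity there is an affine function $c-\sigma t$, with $\sigma\ge0$, that bounds $\varphi$ from above and agrees with it at $t=1$. Evaluating at $t=0$ and $t=L$ gives $c\ge\sqrt A$ and $\sigma\le c/L\le c\ell$. Moreover,
\[
\sigma V\le 3\sigma\int_0^L(c-\sigma t)^2\,dt=c^3-(c-\sigma L)^3\le c^3 .
\]
Therefore
\[
\sqrt{\Vol(K_v)}=c-\sigma\ \ge\ \max\{c(1-\ell),\ c-c^3/V\}.
\]
If $c\ge\sqrt{\ell V}$, the first term proves the claim. Otherwise $c$ lies in the interval $[\sqrt A,\sqrt{\ell V}]$, on which $c-c^3/V$ is a positive concave function of $c$. It is thus at least the smaller of its values at the endpoints, which are $\sqrt A\,(1-A/V)$ and $\sqrt{\ell V}\,(1-\ell)$.
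\end{proof}

\subsection{The case of a simplex}

Let $S=\conv(p_0,\dots,p_d)$ be a $d$-simplex. Denote by $x_0,\dots,x_d$ its barycentric coordinates and by $F_i$ the facet opposite to $p_i$. For a vector $v$ let $v_i:=x_i(p+v)-x_i(p)$, which does not depend on the point $p$. That is, $v=\sum v_ip_i$ and $\sum v_i=0$. The last formula in the following statement appears in~\cite[Section~3]{IS19}.

\begin{lemma}
\label{lemma:simplex}
For every primitive vector $v$,
\[
\|v\|_S=\sum_{v_i>0}v_i,\qquad
\Vol(\pi_v(F_i))=|v_i|\Vol(S),\qquad
\Vol(\pi_v(S))=\|v\|_S\Vol(S).
\]
\end{lemma}

\begin{proof}
For $t\ge0$ the set $S\cap(S+tv)$ is defined by $x_i\ge t\max\{v_i,0\}$ for all $i$. It is non-empty exactly when $t\sum_{v_i>0}v_i\le1$, which is the first formula.

Let $E$ consist of the $d-1$ edge vectors at a vertex $p_k$ of $F_i$. Modulo the span of $E$ we have $v\equiv v_i(p_i-p_k)$. Hence $\Vol(\pi_v(F_i))=|\det(E,v)|=|v_i|\Vol(S)$.

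Finally, lines in direction $v$ enter $S$ through the facets $F_i$ with $v_i>0$, so the images of these facets tile $\pi_v(S)$. Adding their volumes gives the third formula.
\end{proof}

\section{Maximum volume of wide empty $4$-simplices}
\label{sec:bound}

In this section we prove Theorem~\ref{thm:bound}. Seeking a contradiction, we assume throughout that $P=\conv(p_0,\dots,p_4)$ is an empty $4$-simplex of width at least three and determinant $D>1000$. After describing its projection $Q$, we show that $Q$ must contain a large lattice tetrahedron, and then that it cannot contain one.

\subsection{The projection $Q$}

Let $u$ be a shortest vector for $P$ and put
\[
\lambda:=\|u\|_P,\qquad Q:=\pi_u(P),\qquad N:=\Vol(Q).
\]
Then $Q$ is a lattice $3$-polytope of width at least three. By~\eqref{eq:minkowski} we have $\lambda^4<192/35000$, so that
\[
\lambda<0.3 .
\]
Lattice points have barycentric coordinates in $\frac1D\Z$, so the numbers $b_i:=Du_i$ are integers. By Lemma~\ref{lemma:simplex} we have $N=\lambda D$, the positive $b_i$ add up to $N$, and the negative ones add up to $-N$. By the same lemma,
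\[
B:=\max_i|b_i|
\]
is the normalized volume of a lattice tetrahedron $T\subset Q$, the image of a facet of $P$.

\begin{lemma}
\label{lemma:signs}
At least two of the $b_i$ are positive and at least two are negative. Consequently,
\begin{equation}
\label{eq:NB}
B<N\le 2B\qquad\text{and}\qquad \lambda<\frac{N}{1000}\le\frac{B}{500}.
\end{equation}
\end{lemma}

\begin{proof}
If $b_i$ were the only negative entry, then $p_i+u$ would be a lattice point of $P$ with $i$-th barycentric coordinate $1-\lambda\in(0,1)$, and $P$ would not be empty. The same applies to $-u$. Since each sign occurs at least twice we have $B<N$, and since one of them occurs exactly twice we have $N\le2B$. The rest follows from $\lambda=N/D$.
\end{proof}

\subsection{$Q$ contains a large tetrahedron}

\begin{proposition}
\label{prop:small}
There are indices $i,j$ with $b_i>0>b_j$ and
\[
D\le b_i|b_j|-b_i-|b_j| .
\]
In particular $D<(B-1)^2$, and hence $B\ge33$.
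\end{proposition}

\begin{proof}
We first find a lattice point of $Q$ whose fiber has positive length. If $Q$ is not hollow, any interior lattice point will do. Suppose that $Q$ is hollow. Up to scaling, the only affine dependence among the points $\pi_u(p_k)$ is $\sum b_k\pi_u(p_k)=0$. So, by Lemma~\ref{lemma:signs}, either no $b_k$ vanishes and $Q$ is a triangular bipyramid, or one $b_k$ vanishes and $Q$ is a pyramid over the quadrilateral $\pi_u(F_k)$. Theorem~\ref{thm:five} excludes the bipyramid and gives a lattice point in the relative interior of the quadrilateral. Its fiber has positive length because $F_k$ is three-dimensional.

This fiber contains no vertex of $P$. Indeed, by Lemma~\ref{lemma:signs}, every point $p_k+tu$ with $t\ne0$ has a negative barycentric coordinate. Since $P$ is empty, the fiber lies strictly between two consecutive lattice points $p$ and $p+u$ of its line. We write it as
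\[
\{p+tu : t_0\le t\le t_1\},\qquad 0<t_0<t_1<1 .
\]
Let $a_k:=Dx_k(p)\in\Z$, so that $p+tu\in P$ if and only if $a_k+tb_k\ge0$ for all $k$. Then $t_0=-a_i/b_i$ and $t_1=a_j/|b_j|$ for some $i,j$ with $b_i>0>b_j$. It follows that $t_0\ge1/b_i$ and $t_1\le 1-1/|b_j|$, whence
\[
0<\frac{a_jb_i-a_ib_j}{b_i|b_j|}=t_1-t_0\le 1-\frac1{b_i}-\frac1{|b_j|}.
\]
Now consider the lattice simplex spanned by $p$, $p+u$ and the three vertices $p_k$ with $k\ne i,j$. Computed in barycentric coordinates, its determinant is $|a_jb_i-a_ib_j|/D$. So $a_jb_i-a_ib_j$ is a positive multiple of $D$, and the claimed inequality follows.

Its right-hand side equals $(b_i-1)(|b_j|-1)-1$, which is at most $960$ if $B\le32$.
\end{proof}

\begin{remark}
The proof of the inequality needs only that $u$ is primitive and $\|u\|_P<1$, and in that generality it is sharp. The largest simplex of Theorem~\ref{thm:HZ} has vertices $p_0=(3,5,79,93)$ and $p_k=e_k$ for $k=1,\dots,4$. The vector $u=(0,0,-1,-1)$ gives $(b_0,\dots,b_4)=(-2,6,10,-21,7)$, and $10\cdot21-10-21=179$.
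\end{remark}

\subsection{$Q$ contains no large tetrahedron}
\label{sec:large}

Let $v\in\Z^3$ be a shortest vector for the tetrahedron $T$ and put
\[
\ell:=\|v\|_T,\qquad R:=\pi_v(Q).
\]
Then $\|v\|_Q\le\ell$, and $R$ is a lattice polygon of width at least three. From~\eqref{eq:minkowski}, the inequality $B\ge33$, and Lemma~\ref{lemma:simplex} applied to $T$, we get
\begin{equation}
\label{eq:ell}
B\ell^3\le2.4,\qquad \ell<0.42,\qquad \Vol(R)\ge B\ell .
\end{equation}

\begin{lemma}
\label{lemma:inequalities}
The numbers $\lambda$ and $\ell$ satisfy
\[
\ell\ge\frac\lambda2,\qquad \lambda+\ell>0.28,\qquad \lambda+\ell+\frac{3}{B\ell}\ge\frac23 .
\]
\end{lemma}

\begin{proof}
Since $v\in\ell(Q-Q)$, the line $\pi_u^{-1}(v)$ contains a vector $z$ with $\|z\|_P\le\ell$. It also contains a lattice vector $z+tu\ne0$ with $|t|\le1/2$. As $u$ is shortest, $\lambda\le\ell+\lambda/2$. This is the first inequality.

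Let $\rho:=1-\lambda-\ell$. The other two inequalities are clear if $\rho\le1/3$, so assume $\rho>1/3$. By Lemma~\ref{lemma:shrink}, some translate $K$ of $(1-\lambda)Q$ is hollow. We have $\|v\|_K\le\ell/(1-\lambda)<1$, so a second application of that lemma shows that some translate of $\rho R$ is hollow. Its width is at least $3\rho$, and Theorem~\ref{thm:plane} gives
\[
3\rho<2.16\qquad\text{and}\qquad \rho^2B\ell\le\Vol(\rho R)\le\frac{9\rho^2}{3\rho-1}.
\]
That is, $\rho<0.72$ and $\rho\le\frac13+\frac3{B\ell}$.
\end{proof}

These inequalities rule out $B\ge40$. For the seven remaining values of $B$ we repeat the second projection with the help of Lemma~\ref{lemma:area}.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Proposition~\ref{prop:small} there are two cases.

\medskip\noindent
\emph{Case 1: $B\ge40$.} Let $s:=\max\{\lambda,0.08\}$. Then $B\ge500s$ by~\eqref{eq:NB}, and Lemma~\ref{lemma:inequalities} gives
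\begin{equation}
\label{eq:Phi}
\Phi(s,\ell):=s+\ell+\frac{3}{500\,s\ell}\ \ge\ \frac23 .
\end{equation}
The same lemma gives $3\ell\ge\lambda+\ell>0.28$. Together with~\eqref{eq:ell} we obtain
\[
0.08\le s\le0.3,\qquad s+\ell\ge0.28,\qquad 0.09\le\ell\le(0.0048/s)^{1/3}.
\]
The last upper bound is a convex function of $s$, smaller than $0.392$ at $s=0.08$ and smaller than $0.26$ at $s=0.3$. So $(s,\ell)$ lies in the pentagon with the following vertices, below which we list the values of $\Phi$, rounded up:
\[
\begin{array}{c|ccccc}
(s,\ell) & (0.08,\,0.2) & (0.19,\,0.09) & (0.3,\,0.09) & (0.3,\,0.26) & (0.08,\,0.392)\\
\hline
\Phi & 0.655 & 0.631 & 0.613 & 0.637 & 0.664
\end{array}
\]
The function $\Phi$ is convex on the positive quadrant, so it is smaller than $2/3$ on the whole pentagon. This contradicts~\eqref{eq:Phi}.

\medskip\noindent
\emph{Case 2: $33\le B\le39$.} By~\eqref{eq:NB} we have $34\le N\le78$. Also, by~\eqref{eq:NB}, \eqref{eq:ell} and Lemma~\ref{lemma:inequalities},
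\[
\Vol(R)\ge B\ell>B\Bigl(0.28-\frac{B}{500}\Bigr)\ge33\cdot0.214>7 .
\]
Since $R$ is a lattice polygon, $\Vol(R)\ge8$.

Let $r:=1-N/1000$. As $r<1-\lambda$, Lemma~\ref{lemma:shrink} shows that some translate $K$ of $rQ$ is hollow. It satisfies
\[
\Vol(K)=r^3N,\qquad \Vol(\pi_v(K))\ge8r^2,\qquad \|v\|_K\le0.42/r<1 .
\]
By Lemma~\ref{lemma:shrink} again, $K_v$ is hollow and contains a translate of $(r-0.42)R$. Its width is therefore at least
\[
w:=3(r-0.42)=1.74-0.003N\in(1.5,\,2).
\]
Lemma~\ref{lemma:area} and Theorem~\ref{thm:plane} now give
\[
\min\Bigl\{8\Bigl(1-\frac N{1000}-\frac8N\Bigr)^2,\ \frac{0.42\,Nw^2}{9}\Bigr\}\ \le\ \Vol(K_v)\ \le\ g(w).
\]
But both terms in the minimum exceed $g(w)$:
\begin{itemize}
\item The first one increases with $N$ on $[34,78]$. For $N\le40$ it exceeds $4.27$, as it does at $N=34$, while $g(w)\le g(1.62)<4.24$. For $N\ge40$ it is at least $8\cdot0.76^2>4.6$, while $g(w)<g(1.5)=4.5$.
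\item For the second one, the claim amounts to $0.42\,N(0.74-0.003N)>9$. The left-hand side increases on $[34,78]$ and exceeds $9.1$ at $N=34$.
\end{itemize}
This contradiction finishes the proof.
\end{proof}

\section{Empty $4$-simplices of determinant at most $1000$}
\label{sec:enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The width of a lattice polytope is an integer. Hence, by Theorem~\ref{thm:bound}, every empty $4$-simplex of width larger than two has determinant at most $1000$, and these simplices are the $179$ of Theorem~\ref{thm:HZ}.
\end{proof}

Coordinates for all of them are printed in~\cite[Table~1]{IS19}.

\begin{remark}
The search in~\cite{HZ} runs over simplices of the form $\conv(e_1,\dots,e_4,p)$, that is, those with a unimodular facet. The following argument from~\cite[Section~4]{IS19} confirms that nothing is lost in the range we use. Let $P$ be an empty $4$-simplex of determinant $D$ and let $G$ be the quotient of $\Z^4$ by the lattice generated by the edge vectors of $P$. This group has order $D$ and is cyclic~\cite[Theorem~1]{BBBK}. The classes of vectors $v$ with $v_i\in\Z$ form a subgroup $G_i$, whose order is the normalized volume of the facet $F_i$. For $i\ne j$ the group $G_i\cap G_j$ is trivial, because the empty triangle $F_i\cap F_j$ is unimodular. So the five facet volumes are pairwise coprime divisors of $D$, and one of them equals $1$ whenever $D<2\cdot3\cdot5\cdot7\cdot11=2310$.
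\end{remark}

\end{document}
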